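\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cal}{\mathrm{Cal}}

\title{An elementary approach to the Calabi functional\\ on a ruled surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We give an elementary proof of Sz\'ekelyhidi's theorem on how minimising
sequences for the Calabi functional break up a ruled surface of genus two.
The lower bound over the whole K\"ahler class is deduced from a mean value
inequality and the Riemann--Roch theorem on the base curve. No
test-configurations, Bergman kernel expansion or solutions of
Monge--Amp\`ere equations are needed.
\end{abstract}

\section{Introduction}

Calabi~\cite{Cal82} proposed to single out a metric in a K\"ahler class by
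making the $L^2$-norm of its scalar curvature as small as possible. The
critical points, called extremal metrics, are those whose scalar curvature has
holomorphic gradient. They need not exist, and Donaldson~\cite{Don02} predicted
that the manifold should then decompose as one approaches the infimum.
Sz\'ekelyhidi~\cite{Sz09} confirmed this picture in the following example.

Let $\M$ be a line bundle of degree $-1$ on a curve $\Sigma$ of genus two. The
surface $X=\mathbf{P}(\M\oplus\mathcal{O})$ is the total space of $\M$, with
zero section $S_0$, completed by a section $S_\infty$. For real $m>0$ let
$\Omega_m$ be the K\"ahler class giving area $2\pi$ to $S_0$ and area $2\pi m$
to a fibre. This is $2\pi$ times the class $L_m$ of~\cite{Sz09}. For
$\omega\in\Omega_m$ put
\[ \Cal(\omega)=\int_X S(\omega)^2\,dV_\omega,\qquad
   dV_\omega=\frac{\omega^2}{8\pi^2},\qquad
   S(\omega)=\mathrm{tr}_\omega\mathrm{Ric}(\omega). \]
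A \emph{minimising sequence} is one along which $\Cal$ tends to its infimum
over all K\"ahler metrics in $\Omega_m$. Let $a_1\simeq4.460$ and
$a_2\simeq6.028$ be the unique positive roots of
\[ \kappa(a)=a^4-4a^3-2a^2-1\qquad\text{and}\qquad a^3-6a^2-1 \]
respectively, and set $k_1=a_1^2-1\simeq18.9$ and $k_2=a_2-1\simeq5.03$.

\begin{thm}[Sz\'ekelyhidi~\cite{Sz09}]\label{thm:main}\mbox{}
\begin{enumerate}
\item For $0<m<k_1$ the class $\Omega_m$ contains an extremal metric.
\item For $k_1\leqslant m\leqslant k_2(k_2+2)$ some minimising sequence splits
  $X$ into two pieces. On these it converges to complete extremal metrics on
  $X\setminus S_\infty$ and $X\setminus S_0$.
\item For $m>k_2(k_2+2)$ some minimising sequence splits $X$ into three pieces.
  On the outer two it converges as in the previous case. The middle one is
  fibred over $\Sigma$ by cylinders whose lengths tend to infinity and whose
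  circumferences tend to zero.
\end{enumerate}
\end{thm}

The first part goes back to T{\o}nnesen-Friedman~\cite{TF98}. The pieces and
the convergence are described precisely at the end of
Section~\ref{sec:profiles}. The separate theorem in~\cite{Sz09} about the
Calabi flow is neither used nor reproved here.

The sequences are explicit and circle invariant, and the difficulty is to show
that metrics without symmetry do no better. In~\cite{Sz09} this is done by
approximating a convex function by rational piecewise-linear ones, attaching to
these the test-configurations for toric bundles from~\cite{SzThesis}, and
inserting their Futaki invariants into Donaldson's inequality~\cite{Don05}. That
inequality in turn rests on the asymptotic expansion of the Bergman kernel with
derivatives \cite{Tian90,Zel98,Lu00}, and on an equivariant Riemann--Roch
calculation on a singular central fibre. The other approach to such lower
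bounds uses geodesics in the space of K\"ahler metrics
\cite{Chen09,BB17,Xia21}, and so requires solving a degenerate
Monge--Amp\`ere equation. Donaldson's inequality has recently been shown to be
sharp in general by Hisamoto~\cite{His26} (see also~\cite{LW26,Zh26}), by still
deeper methods.

We use none of these results. From Donaldson's proof we keep the idea of
passing to an orthonormal basis of sections adapted to a flag, and the
convexity of the energy along the resulting ray. The two hard ingredients are
replaced as follows.
\begin{itemize}
\item In place of the Bergman expansion we use a local \emph{upper} bound for
  the 1-jet of a holomorphic section, which comes from the Cauchy--Schwarz
  inequality. A dimension count shows that it is nearly sharp on average, and
  a $3\times3$ determinant then controls the Fubini--Study volume form. No
  $\bar\partial$-equation has to be solved.
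\item In place of test-configurations and their central fibres we compare the
  ray with an explicit circle invariant one and apply Jensen's inequality.
\end{itemize}
Combining a local upper bound with a dimension count is a known way to obtain
the leading term of the Bergman function, see Berndtsson~\cite{Bern03} and
Berman~\cite{Ber04}, and Charles~\cite{Cha15} has given an elementary
computation of the second term. Working with weights on sections instead of a
degeneration is in the spirit of~\cite{Sz15}. We have not found the 1-jet
argument in the literature.

Section~\ref{sec:metrics} recalls the circle invariant metrics. In
Section~\ref{sec:profiles} we write down the limits found in~\cite{Sz09}, in a
variable that makes their properties visible from a factorisation, and we
construct the sequences. The mean value inequality is proved in
Section~\ref{sec:meanvalue} and the lower bound in Section~\ref{sec:lower}.
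Beyond calculus, we take for granted only the constant curvature metric and the
Riemann--Roch theorem on $\Sigma$, the $\partial\bar\partial$-lemma, and
K\"ahler normal coordinates.

\section{Circle invariant metrics}\label{sec:metrics}

The construction in this section is due to Calabi~\cite{Cal82}, in the momentum
form of Hwang--Singer~\cite{HS02}. Throughout we write
\[ b=m+1,\qquad X^*=X\setminus(S_0\cup S_\infty). \]
Let $\omega_\Sigma$ be the metric of area $2\pi$ on $\Sigma$ with
$\mathrm{Ric}(\omega_\Sigma)=-2\omega_\Sigma$; we use the same symbol for its
pullback. Choose a Hermitian metric on $\M$ so that $r=\log|\cdot|^2$ satisfies
$\ddb r=\omega_\Sigma$ on $X^*$. Let $\theta$ be the connection form of the unit
circle bundle, so that $i\partial r\wedge\bar\partial r=dr\wedge\theta$.

Suppose that $f(r)$ has $f',f''>0$. Take $x=f'(r)$ as a coordinate, and regard
$Q=f'f''$ as a function of $x$. Then $\omega=\ddb f=x\,\omega_\Sigma+dx\wedge\theta$
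is a K\"ahler form on $X^*$, and its Riemannian metric and volume form satisfy
\begin{equation}\label{eq:metric}
  g=x\,g_\Sigma+\frac{x}{2Q}\,dx^2+\frac{2Q}{x}\,\theta^2,\qquad
  \int_{X^*}u(x)\,dV_\omega=\int u(x)\,x\,dx .
\end{equation}
Since $\omega^2=2Q\,\omega_\Sigma\wedge dr\wedge\theta$, the Ricci form is
$-2\omega_\Sigma-\ddb\log Q$. For a function $u(x)$ we have
$\mathrm{tr}_\omega\,\ddb u=(Qu')'/x$, so the scalar curvature is
\begin{equation}\label{eq:scal}
  S_Q=-\frac{2+Q''(x)}{x}.
\end{equation}
The gradient of $x$ generates the scaling of the fibres. Hence $\omega$ is
extremal when $S_Q$ is affine, that is, when $Q$ is a polynomial of degree at
most four in which $x^2$ has coefficient $-1$. We call such polynomials
\emph{extremal}.

Conversely let $Q$ be smooth on $[\alpha,\beta]\subset(0,\infty)$, positive
inside and zero at both ends. Then $r=\int x\,dx/Q$ maps $(\alpha,\beta)$ onto
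$\mathbf{R}$, and solving $f'(r)=x$ gives a metric $\omega_Q$ on $X^*$. Changing
the constant of integration in $r$ amounts to rescaling the fibres.

\begin{lem}\label{lem:ends}
If $\alpha=1$ and $Q'(1)=1$, then $f-r$ extends smoothly across $S_0$, and
$\omega_Q$ extends as a K\"ahler form. If $\beta=b$ and $Q'(b)=-b$, the same
holds for $f-br$ and $\omega_Q$ across $S_\infty$. If instead $Q'$ vanishes at an
endpoint, the corresponding end is complete.
\end{lem}
\begin{proof}
In the first case $r-\log(x-1)$ is smooth up to $x=1$. So
$d(f-r)/d(e^r)=(x-1)e^{-r}$ is a smooth positive function of $e^r\geqslant0$, and
$\omega_Q=\omega_\Sigma+\ddb(f-r)$ is smooth and positive along $S_0$. The second
case is the same with $b-x$ and $e^{-r}$. In the last case
$\int\sqrt{x/2Q}\,dx$ diverges at the endpoint, and we use~\eqref{eq:metric}.
\end{proof}

By a \emph{profile} we mean a smooth function $Q$ on $[1,b]$, positive inside,
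with
\begin{equation}\label{eq:bdry}
  Q(1)=Q(b)=0,\qquad Q'(1)=1,\qquad Q'(b)=-b.
\end{equation}
(The momentum profile of~\cite{Sz09} is $2Q/x$, with $\tau=x-1$.) A profile
defines a metric $\omega_Q\in\Omega_m$ with
$\Cal(\omega_Q)=\int_1^bS_Q^2\,x\,dx$. One example is $Q=x(x-1)(b-x)/m$, which
comes from $f_0=r+m\log(1+e^r)$.

For a function $h$ on $[1,b]$ define
\[ F(h)=h(1)+b\,h(b)-2\int_1^bh\,dx. \]
The volume and the total scalar curvature depend only on the K\"ahler class.
Computing them with a profile gives
\begin{equation}\label{eq:totals}
  \int_XdV_\omega=\int_1^bx\,dx,\qquad \int_XS(\omega)\,dV_\omega=F(1)
  \qquad\text{for all }\omega\in\Omega_m.
\end{equation}

\section{The limiting profiles}\label{sec:profiles}

For each $m$ we now give a $C^2$ function $Q\geqslant0$ on $[1,b]$ which
satisfies~\eqref{eq:bdry}, is piecewise polynomial, and has $S_Q$ concave.

\subsubsection*{Case 1. One piece, $m<k_1$}

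Here $\sqrt b<a_1$, so $\kappa(\sqrt b)<0$. The polynomial
\[ Q=\frac{(x-1)(b-x)\big[\,2b(x-\sqrt b)^2-\kappa(\sqrt b)\,x\,\big]}
          {(b-1)(b^2+4b+1)} \]
is therefore positive on $(1,b)$. The bracket equals
$2bx^2-(b^2-2b-1)x+2b^2$, and from this one reads off that $Q$ is extremal and
satisfies~\eqref{eq:bdry}. Thus $\omega_Q$ is an extremal metric in $\Omega_m$.

\subsubsection*{Case 2. Two pieces, $k_1\leqslant m\leqslant k_2(k_2+2)$}

For $1<a\leqslant a_2$ put $D=(a-1)^2(a^2+4a+1)$ and
\[ P(x)=\frac{(x-1)(x-a)^2\big[\,2a^2+1-a(a-4)x\,\big]}{D},\qquad
   P^*(x)=\frac{x^4}{b^2}\,P\Big(\frac bx\Big). \]
The polynomial $P$ is extremal and $P'(1)=1$. The bracket equals $a^2+4a+1>0$
at $x=1$ and $1+6a^2-a^3\geqslant0$ at $x=a$. So $P>0$ on $(1,a)$, and its zero
at $a$ is triple when $a=a_2$. The operation $P\mapsto P^*$ preserves the
coefficient of $x^2$. (It reflects the second K\"ahler structure in the
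conformal class of these metrics, see~\cite{ACG16}.) Hence $P^*$ is extremal,
is positive on $(b/a,b)$, and has $P^*(b)=0$ and $(P^*)'(b)=-b$. By
Lemma~\ref{lem:ends}, $\omega_P$ and $\omega_{P^*}$ are complete extremal metrics
on $X\setminus S_\infty$ and $X\setminus S_0$ respectively.

When $a\leqslant b/a$ we can define
\begin{equation}\label{eq:glue}
  Q=P\ \text{ on }[1,a],\qquad Q=0\ \text{ on }[a,b/a],\qquad
  Q=P^*\ \text{ on }[b/a,b].
\end{equation}
On each of these intervals $S_Q$ is affine or equal to $-2/x$, hence concave.
By~\eqref{eq:scal} it is concave on all of $[1,b]$ provided that $Q$ is $C^2$
and $Q'''$ does not jump downwards.

In the present case $a_1\leqslant\sqrt b\leqslant a_2$, and we take $a=\sqrt b$,
so the middle interval is a point. Cancelling the common factor $(x-a)^2$ one
finds
\[ P^*-P=\frac{\kappa(a)}{a^2D}\,(x-a)^3(x+a). \]
Since $\kappa(a)\geqslant0$, both conditions hold.

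\subsubsection*{Case 3. Three pieces, $m>k_2(k_2+2)$}

Now $\sqrt b>a_2$, and we use~\eqref{eq:glue} with $a=a_2<b/a$. The zeros of $P$
at $a$ and of $P^*$ at $b/a$ are triple, so $Q$ is $C^2$. As $Q\geqslant0$, we have
$P'''(a)\leqslant0\leqslant(P^*)'''(b/a)$, and again $S_Q$ is concave.

\subsubsection*{Conclusion}

In every case $h=-S_Q$ is convex, and it is affine on each interval where
$Q>0$. On such an interval $hQ''=(hQ'-h'Q)'$. Using~\eqref{eq:bdry}, and
$Q=Q'=0$ at the interior junctions, we obtain
\begin{equation}\label{eq:Fh}
  -\int_1^bS_Q^2\,x\,dx=\int_1^bh\,S_Q\,x\,dx=-\int_1^bh\,(2+Q'')\,dx=F(h).
\end{equation}

In Cases 2 and 3 we approximate $Q$ by profiles. Let $Z=[a,b/a]$. For large $j$
take a smooth cutoff $0\leqslant\eta_j\leqslant1$, equal to $1$ near $Z$ and
supported within distance $1/j$ of $Z$. Let $Q^\epsilon\geqslant0$ be a
mollification of $Q$ at scale $\epsilon$, and put
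\[ Q_j=(1-\eta_j)\,Q+\eta_j\,(Q^\epsilon+\epsilon), \]
with $\epsilon>0$ so small that $\Vert Q_j-Q\Vert_{C^2}<1/j$. Then $Q_j$ is a
profile, and the metrics $\omega_j=\omega_{Q_j}\in\Omega_m$ satisfy
\begin{equation}\label{eq:limit}
  \lim_{j\to\infty}\Cal(\omega_j)=\int_1^bS_Q^2\,x\,dx.
\end{equation}

The pieces in Theorem~\ref{thm:main} are $\{x<a\}$, $\{x>b/a\}$ and, in Case 3,
$\{x\in Z\}$. We have $Q_j=P$ on $[1,a-1/j]$. So after rescaling the fibres,
$\omega_j$ is \emph{equal} to $\omega_P$ on a sequence of sets which exhausts
$X\setminus S_\infty$. After a different rescaling it is equal to $\omega_{P^*}$
on a sequence of sets which exhausts $X\setminus S_0$. In Case 2 these two
limits account for all of the volume. In Case 3 the middle piece meets each
fibre in a cylinder $Z\times S^1$ on which $Q_j<1/j$. By~\eqref{eq:metric} this
cylinder has length at least $(b/a-a)\sqrt{j/2}$ and circumference at most
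$2\pi\sqrt{2/j}$.

It remains to prove that~\eqref{eq:limit} is the infimum of $\Cal$ on
$\Omega_m$.

\section{A mean value inequality}\label{sec:meanvalue}

Call a function $\Psi$ on $X^*$ a \emph{potential} if $\Psi-f_0$ extends
smoothly to $X$ and $\omega_\Psi=\ddb\Psi\geqslant0$. We write
$dV_\Psi=\omega_\Psi^2/8\pi^2$; these measures all have the same mass. Fix any
K\"ahler metric $\omega\in\Omega_m$, with scalar curvature $S$ and volume form
$dV$. By the $\partial\bar\partial$-lemma $\omega=\omega_\Phi$ for a potential
$\Phi$.

In this section $m$ is rational, and $k$ is a large integer such that $kb$ is
an integer. Constants in $O(\cdot)$ do not depend on $k$ or on the point of $X$.
A section of $\M^{-n}$ over $\Sigma$ is a holomorphic function $\sigma$ on $X^*$,
homogeneous of degree $n$ on the fibres, and $|\sigma|^2e^{-nr}$ is bounded.
Consider the space of functions
\[ H_k=\bigoplus_{n=k}^{kb}H^0(\Sigma,\M^{-n}),\qquad N=\dim H_k. \]
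They are holomorphic sections of $\mathcal{O}(kbS_\infty-kS_0)$, and
$|s|_\Phi^2=|s|^2e^{-k\Phi}$ is a smooth Hermitian metric on this bundle with
curvature $k\omega$. Let $\nabla$ be its Chern connection, and let
$\Vert s\Vert^2=\int_X|s|^2_\Phi\,dV$.

By Riemann--Roch, for $n\geqslant4$ the space $H^0(\Sigma,\M^{-n})$ has dimension
$n-1$ and no base points. The summands $n=k$ and $n=kb$ then show that $H_k$ has
no base points on $X$. Moreover, for any continuous, piecewise smooth function
$h$ on $[1,b]$, the trapezium rule applied to $xh$ and to $h$ gives
\begin{equation}\label{eq:count}
  \sum_{n=k}^{kb}(n-1)\,h(n/k)=k^2\int_1^bh\,x\,dx+\frac k2F(h)+O(1).
\end{equation}
Taking $h=1$ and using~\eqref{eq:totals},
\begin{equation}\label{eq:dim}
  N=\int_X\Big(k^2+\frac k2S\Big)\,dV+O(1).
\end{equation}

\begin{lem}\label{lem:meanvalue}
There is a constant $C$ such that for large $k$ and all $s\in H_k$ we have,
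at every point of $X$,
\[ |s|_\Phi^2+\frac1k|\nabla s|_\Phi^2\leqslant B\,\Vert s\Vert^2,
   \qquad\text{where }B=k^2+\frac k2S+C\sqrt k. \]
\end{lem}
\begin{proof}
Fix $y\in X$. Choose normal coordinates $z$ centred at $y$ and a local frame
whose squared norm is $e^{-k\varphi}$, where
\[ \omega=\ddb\varphi,\qquad \varphi=|z|^2+R(z)+O(|z|^5), \]
and $R$ is a real homogeneous quartic in $z,\bar z$. By compactness the size of
the chart and all bounds can be taken uniform in $y$. With
$\Delta=\partial_1\bar\partial_1+\partial_2\bar\partial_2$ we have
\[ \det(\varphi_{p\bar q})=1+\Delta R+O(|z|^3),\qquad S(y)=-\Delta^2R. \]

Put $\zeta=\sqrt k\,z$, let $d\gamma=\pi^{-2}e^{-|\zeta|^2}d\lambda(\zeta)$ be the
Gaussian probability measure on $\mathbf{C}^2$, and let $U$ be the ball
$|\zeta|\leqslant k^{1/4}$. If $s$ is given in our frame by the holomorphic
function $u(\zeta)$, then
\[ k^2\Vert s\Vert^2\geqslant\int_U|u|^2\,W^{-1}\,d\gamma,\qquad
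   W=\frac{e^{k(\varphi-|z|^2)}}{\det(\varphi_{p\bar q})}. \]
On $U$ the exponent $k(\varphi-|z|^2)$ is bounded, so Taylor's theorem gives
\begin{equation}\label{eq:W}
  W=1+\frac{S(y)}{2k}+\frac{\widetilde R(\zeta)}{k}
    +O\big(k^{-3/2}(1+|\zeta|^8)\big),\qquad
  \widetilde R=R-\Delta R+\tfrac12\Delta^2R.
\end{equation}
Here $\widetilde R=e^{-\Delta}R$ is a Hermite polynomial:
\[ \widetilde R(\zeta)\,e^{-|\zeta|^2}
   =R(-\partial_{\bar\zeta},-\partial_\zeta)\,e^{-|\zeta|^2}. \]
(For $R=e^{\mu\cdot\zeta+\nu\cdot\bar\zeta}$ both sides equal
$e^{-(\zeta-\nu)\cdot(\bar\zeta-\mu)}$; now expand in $\mu,\nu$.) Integrating by
parts, $\widetilde R$ is $\gamma$-orthogonal to every polynomial in
$\zeta,\bar\zeta$ of degree less than four.

Let $\ell(\zeta)$ be the first order Taylor polynomial of $u$ at $0$. The
quantity to be estimated is
\[ A=|u(0)|^2+|\partial_\zeta u(0)|^2=\int_{\mathbf{C}^2}|\ell|^2\,d\gamma, \]
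and $|\ell|^2\leqslant A(1+|\zeta|^2)$. Holomorphic polynomials which are
homogeneous of different degrees are orthogonal on $U$, so by Cauchy--Schwarz
\[ \Big(\int_U|\ell|^2\,d\gamma\Big)^2=\Big|\int_Uu\,\bar\ell\,d\gamma\Big|^2
   \leqslant k^2\Vert s\Vert^2\int_U|\ell|^2\,W\,d\gamma. \]
Insert~\eqref{eq:W}. The Gaussian integral of a polynomial over the complement
of $U$ decays faster than any power of $k$, and $\widetilde R$ is orthogonal to
$|\ell|^2$. Therefore
\[ A^2\big(1+O(k^{-3/2})\big)\leqslant
   k^2\Vert s\Vert^2\,A\,\Big(1+\frac{S(y)}{2k}+O(k^{-3/2})\Big), \]
which is the claim.
\end{proof}

For an orthonormal basis $s_1,\dots,s_N$ of $H_k$ define the function $\rho$ and
the Fubini--Study potential $\psi$ by
\[ \rho=\sum_i|s_i|_\Phi^2,\qquad
   \psi=\frac1k\log\sum_i|s_i|^2=\Phi+\frac1k\log\rho. \]
They do not depend on the basis.

\begin{lem}\label{lem:L1}
We have
\[ \int_X\Big|\rho-k^2-\frac k2S\Big|\,dV=O(k^{1/2}),\qquad
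   \int_X|dV_\psi-dV|=O(k^{-3/2}). \]
\end{lem}
\begin{proof}
At a point $y$, and in the notation of the previous proof, let $J_i\in\mathbf{C}^3$
be the column vector $(u_i,\partial_{\zeta_1}u_i,\partial_{\zeta_2}u_i)(0)$ belonging
to $s_i$. Form the Hermitian matrix
\[ G=(G_{pq})_{0\leqslant p,q\leqslant2}=B^{-1}\sum_iJ_iJ_i^*. \]
Lemma~\ref{lem:meanvalue} says that the map $H_k\to\mathbf{C}^3$ sending $s_i$ to
$J_i$ has norm at most $\sqrt B$, so $0\leqslant G\leqslant I$. In particular
$\rho=BG_{00}\leqslant B$. By~\eqref{eq:dim},
\[ \int_X(B-\rho)\,dV=\int_XB\,dV-N=O(k^{1/2}), \]
and the first estimate follows.

For a holomorphic section,
$\mathrm{tr}_\omega\,\ddb|s|^2_\Phi=|\nabla s|^2_\Phi-2k|s|^2_\Phi$. Integrating
this gives $\int_XB\,\mathrm{tr}\,G\,dV=3N$. Hence the non-negative function
$\delta=\mathrm{tr}(I-G)$ satisfies $\int_XB\delta\,dV=O(k^{1/2})$, and so
$\int_X\delta\,dV=O(k^{-3/2})$.

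At $y$, in the coordinates $\zeta$, the form $k\omega$ has the identity matrix,
while $k\omega_\psi=\ddb\log\sum|u_i|^2$ has the matrix
$(G_{00}G_{pq}-G_{p0}G_{0q})/G_{00}^2$ with $p,q\in\{1,2\}$. Since $G_{00}$ and
the eigenvalues of $G$ lie in $[0,1]$,
\[ \frac{dV_\psi}{dV}=\frac{\det G}{G_{00}^3}\geqslant\det G\geqslant1-\delta. \]
The two measures have the same mass, so
$\int_X|dV_\psi-dV|\leqslant2\int_X\delta\,dV$.
\end{proof}

\section{The lower bound}\label{sec:lower}

Let $h$ be a continuous, piecewise smooth, convex function on $[1,b]$. Our aim
is the following inequality, which is the case of Donaldson's
bound~\cite{Don05} that Theorem~\ref{thm:main} requires.

\begin{prop}\label{prop:lower}
For every real $m>0$ and every K\"ahler metric $\omega\in\Omega_m$,
\[ \Cal(\omega)\geqslant-2F(h)-\int_1^bh^2\,x\,dx. \]
\end{prop}

For a circle invariant metric one would pair $S$ with the function $h(x)$. In
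general there is no moment map $x$, and we construct a substitute for $h(x)$.
Keep the assumptions of Section~\ref{sec:meanvalue}. Choose a basis
$\sigma_1,\dots,\sigma_N$ of $H_k$ with each $\sigma_i$ homogeneous, of degree
$n_i$ say, and order it so that the numbers $\lambda_i=h(n_i/k)$ are
non-decreasing. Let $s_1,\dots,s_N$ be its Gram--Schmidt orthonormalisation, and
set
\[ v=\frac1\rho\sum_i\lambda_i\,|s_i|^2_\Phi. \]
This is a smooth function on $X$ with $|v|\leqslant\max|h|$.

\begin{lem}\label{lem:compare}
We have $\displaystyle\int_Xv\,dV_\psi\geqslant\int_1^bh\,x\,dx$.
\end{lem}
\begin{proof}
We use the Monge--Amp\`ere energy of a potential,
\[ E(\Psi)=\frac1{24\pi^2}\int_X(\Psi-f_0)\,
   (\omega_\Psi^2+\omega_\Psi\wedge\omega_{f_0}+\omega_{f_0}^2). \]
Integration by parts gives $\frac d{dt}E(\Psi_t)=\int_X\dot\Psi_t\,dV_{\Psi_t}$
along any smooth path. Applying this to line segments shows that $E$ is
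increasing in $\Psi$, and that adding a constant to $\Psi$ adds a constant,
independent of $\Psi$, to $E$. For $t\geqslant0$ consider the two paths of
potentials
\[ \psi_t=\frac1k\log\sum_ie^{-kt\lambda_i}|s_i|^2,\qquad
   \chi_t=\frac1k\log\sum_{n=k}^{kb}e^{nr-kt\,h(n/k)}. \]
Below, $C_k$ denotes constants which may depend on $k$ but not on $t$.

Each $s_i$ is a combination of those $\sigma_j$ with $j\leqslant i$. For these
$e^{-kt\lambda_i}\leqslant e^{-kt\lambda_j}$ and
$|\sigma_j|^2\leqslant C_ke^{n_jr}$. Hence $\psi_t\leqslant\chi_t+C_k$, and so
\begin{equation}\label{eq:E1}
  E(\psi_t)\leqslant E(\chi_t)+C_k.
\end{equation}

The potential $\chi_t$ is a strictly convex function of $r$, and its moment map
$x=\partial_r\chi_t$ runs over $(1,b)$. Writing
$p_n=e^{nr-kt\,h(n/k)-k\chi_t}$, we have $\sum p_n=1$ and $x=\sum p_n\,n/k$.
Jensen's inequality gives $-\dot\chi_t=\sum p_n\,h(n/k)\geqslant h(x)$.
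By~\eqref{eq:metric} it follows that
\begin{equation}\label{eq:E2}
  E(\chi_t)\leqslant E(\chi_0)-t\int_1^bh\,x\,dx.
\end{equation}

Finally $E(\psi_t)$ is convex in $t$. Indeed, with $t=\xi+\bar\xi$ the function
$\psi_t=\frac1k\log\sum|e^{-k\lambda_i\xi}s_i|^2$ is plurisubharmonic on
$X^*\times\mathbf{C}$. The cube of its complex Hessian is thus non-negative,
which says that the integrand in
\[ \frac{d^2}{dt^2}E(\psi_t)=\frac1{8\pi^2}\int_X\Big(\ddot\psi_t\,\omega_{\psi_t}^2
   -2i\,\partial\dot\psi_t\wedge\bar\partial\dot\psi_t\wedge\omega_{\psi_t}\Big) \]
is non-negative. As $\psi_0=\psi$ and $\dot\psi_0=-v$, we get
\[ E(\psi_t)\geqslant E(\psi)-t\int_Xv\,dV_\psi. \]
Combine this with~\eqref{eq:E1} and~\eqref{eq:E2}, divide by $t$, and let
$t\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Suppose first that $m$ is rational. By orthonormality and~\eqref{eq:count},
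\[ \int_Xv\rho\,dV=\sum_i\lambda_i=k^2\int_1^bh\,x\,dx+\frac k2F(h)+O(1). \]
On the other hand $v$ is bounded independently of $k$, so Lemmas~\ref{lem:L1}
and~\ref{lem:compare} give
\[ \begin{aligned}
  \int_Xv\rho\,dV&=k^2\int_Xv\,dV_\psi+\frac k2\int_XvS\,dV+O(k^{1/2})\\
  &\geqslant k^2\int_1^bh\,x\,dx+\frac k2\int_XvS\,dV+O(k^{1/2}).
\end{aligned} \]
The terms of order $k^2$ cancel, leaving
\[ \int_XvS\,dV\leqslant F(h)+O(k^{-1/2}). \]
Next, $v^2\rho\leqslant\sum\lambda_i^2|s_i|^2_\Phi$ by Cauchy--Schwarz. Integrating,
and using Lemma~\ref{lem:L1} and~\eqref{eq:count} for $h^2$, we find
\[ \int_Xv^2\,dV\leqslant\frac1{k^2}\sum_i\lambda_i^2+O(k^{-1})
   =\int_1^bh^2\,x\,dx+O(k^{-1}). \]
Now integrate the inequality $S^2\geqslant-2vS-v^2$ and let $k\to\infty$.

For irrational $m$, note that $(\omega+\epsilon\,\omega_\Sigma)/(1+\epsilon)$ is a
K\"ahler metric in the class $\Omega_{m/(1+\epsilon)}$ for $\epsilon>0$. Apply the
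rational case to this metric and to the restriction of $h$, and let
$\epsilon\to0$ through values making $m/(1+\epsilon)$ rational. Both sides of the
inequality converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first part is Case 1 of Section~\ref{sec:profiles}. In the other two cases
apply Proposition~\ref{prop:lower} to the convex function $h=-S_Q$.
By~\eqref{eq:Fh}, every K\"ahler metric $\omega\in\Omega_m$ satisfies
\[ \Cal(\omega)\geqslant\int_1^bS_Q^2\,x\,dx. \]
Together with~\eqref{eq:limit} this shows that the $\omega_j$ form a minimising
sequence, and we saw in Section~\ref{sec:profiles} that they degenerate in the
way stated.
\end{proof}

\end{document}
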